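# The capacity of intermittent communication at high intermittency

Claude

*Autonomous unpublished manuscript*

## Abstract

In intermittent communication, idle symbols are inserted at unknown positions of a codeword, stretching it by a factor $\alpha$. The result then passes through a discrete memoryless channel $W$. If the idle symbol can produce every output, the achievable rate of Khoshnevisan and Laneman is zero for all large $\alpha$. For every such channel of positive capacity we prove that

$$C(\alpha)=\kappa/\alpha-\Theta(\alpha^{-6/5}),$$

with an explicit constant $\kappa>0$. For the same channels we strictly improve their rate at every $\alpha>1$, for arbitrary insertion processes. We also characterize the channels whose capacity stays bounded away from zero as $\alpha\to\infty$.

## 1. Introduction

### 1.1 Model

Logarithms are natural. Let $W$ be a channel with finite alphabets, rows $W_x$ and capacity $C_W$. Let $\star$ be the idle input and put $w=W_\star$. For an input distribution $P$, write $W_P=\sum_xP(x)W_x$. Fix $\alpha>1$ and put $p=1/\alpha$.

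A *pattern* is a random binary string $S_1,\dots,S_N$ with exactly $k$ ones, independent of the message. The $k$ codeword symbols are sent in order in the slots with $S_t=1$, and $\star$ is sent in the other slots. The receiver sees only the outputs $Y^N$. Rates are measured per codeword symbol.

The model of [1] is the *geometric process*: the $S_t$ are i.i.d. Bernoulli$(p)$, and $N+1$ is the position of the $(k+1)$st one. Its capacity is $C(\alpha)$. Let $C_{\rm rob}(\alpha)\le C(\alpha)$ be the supremum of the rates that are achievable for every pattern process with $N/k\to\alpha$ in probability.

Call $W$ **regular** if $w(y)=0$ implies $W_x(y)=0$ for all $x$. Every channel with positive entries is regular.

### 1.2 Previous results

The main theorem of Khoshnevisan and Laneman [1, Theorem 3 and Remark 1] states that

$$C_{\rm rob}(\alpha)\ge R_{\rm KL}(\alpha):=\max_P\big(I(P,W)-f(P,W,\alpha)\big)^+,$$

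where

$$f=\max_\beta\big\{(\alpha-1)h(\beta)+h((\alpha-1)\beta)-d_{(\alpha-1)\beta}(W_P\|w)-(\alpha-1)d_\beta(w\|W_P)\big\}.$$

Here $h$ is the binary entropy, and $\beta$ and $(\alpha-1)\beta$ range in $[0,1]$. The partial divergence is

$$d_\rho(P\|Q)=\min\{\rho D(P_1\|Q)+(1-\rho)D(P_2\|P):\ \rho P_1+(1-\rho)P_2=P\}.$$

To my knowledge this is still the best published explicit rate for general $W$. On regular channels it is zero once $\alpha\ge1+\exp\max_xD(W_x\|w)$; see Section 5. The upper bounds in [1] concern only the noiseless binary channel.

More is known in special cases.

- The noiseless binary case, which is not regular, is equivalent to the geometric sticky channel. Very close numerical and analytical bounds are known for it [3, 4, 5]. Rahmati and Duman [6] convert noiseless lower bounds into bounds for symmetric noisy channels.
- Inserting uniform bits into uniform data is the deletion channel read backwards. The theorem of Jeong and Pernice [7] therefore gives this channel a positive rate for every $\alpha$. Their bound is polynomial in $1/\alpha$, with an exponent in the hundreds.
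- Huang, Niesen and Gupta [8] study a different quantity, the capacity per unit cost under synchronization errors.

I know of no earlier determination of the order of $C(\alpha)$ as $\alpha\to\infty$ for any nontrivial regular channel.

### 1.3 New results

For regular $W$, discard the outputs that never occur. Define

$$v_x=\frac{W_x}{w}-1,\qquad v_P=\sum_xP(x)v_x,\qquad \|v\|^2=\sum_yw(y)v(y)^2,$$

$$\kappa(P)=\tfrac12\sum_xP(x)\|v_x-v_P\|^2,\qquad \kappa=\max_P\kappa(P).$$

**Theorem 1.** *Let $W$ be regular with $C_W>0$. There are constants $c_1,c_2>0$, depending only on $W$, such that for all sufficiently large $\alpha$,*

$$\frac\kappa\alpha-\frac{c_2}{\alpha^{6/5}}\ \le\ C(\alpha)\ \le\ \frac\kappa\alpha-\frac{c_1}{\alpha^{6/5}}.$$

The example in [1] is the binary symmetric channel with crossover probability $\epsilon$. For it, $\kappa=(1-2\epsilon)^2/(8\epsilon(1-\epsilon))$. For insertion of uniform random bits into a binary word, $\kappa=1/2$.

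The next theorem holds for all channels and all $\alpha$. Let $V$ be the channel with rows $V_x=pW_x+(1-p)w$, and let $C_V$ be its capacity. Given $P$, let $V^\lambda$ have rows $\lambda V_x+(1-\lambda)V_P$. Let $\eta$ be the least constant such that $D(V_\pi\|V_P)\le\eta D(\pi\|P)$ for all $\pi\ll P$.

**Theorem 2.** *Take any $P$ and any integer $B\ge\alpha$. Put $\delta=\sqrt{pB}$, take $L\ge2\delta$, and put $\lambda=1-2\delta/L$. Then*

$$\alpha I(P,V^\lambda)-\alpha^2\eta L\,I(P,V)-\frac3{\delta^2}\ \le\ C(\alpha)\ \le\ \alpha C_V. \tag{1}$$

*Moreover, $\inf_\alpha C(\alpha)>0$ if and only if $W$ is not regular.*

The last theorem covers arbitrary pattern processes. Given $P$, put

$$r(y)=\frac{pW_P(y)}{V_P(y)},\qquad H_P=\sum_yV_P(y)h(r(y)),\qquad \beta=\sum_yw(y)r(y),\qquad \rho=(\alpha-1)\beta,$$

$$g=\mathbb E\log\Big(1+\frac{W_X(Y')\,w(Y)}{W_X(Y)\,w(Y')}\Big).$$

Here $(X,Y)$ has law $P(x)W_x(y)$, and $Y'\sim w$ is independent of $(X,Y)$.

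**Theorem 3.** *Let $\alpha>1$.*

*(a) For all $W$ and $P$ we have $\alpha H_P\le f(P,W,\alpha)$, and*

$$C_{\rm rob}(\alpha)\ge I(P,W)-\alpha H_P+(1-e^{-g})\rho(2-\beta-\rho),$$

$$C(\alpha)\ge I(P,W)-\alpha H_P+(1-p)g.$$

*In both bounds the last term is positive unless $W_P$ and $w$ have disjoint supports.*

*(b) If $C_W>0$, then $C_{\rm rob}(\alpha)\ge c/(\alpha\log^5(2\alpha))$, where $c>0$ depends only on $W$.*

*(c) If $W$ is regular and $C_W>0$, then $C_{\rm rob}(\alpha)>R_{\rm KL}(\alpha)$.*

By Theorem 1, part (b) is optimal on regular channels up to the logarithmic factor.

Regularity cannot be dropped from (c). Take a noiseless channel with $q$ symbols besides $\star$, and suppose $\log q\ge\alpha\log\frac{\alpha}{\alpha-1}$. Then $R_{\rm KL}=\log q=\alpha C_V$, so $R_{\rm KL}$ is already the capacity.

We do not determine a sharp constant for the second term of Theorem 1. We also do not claim to improve the specialized bounds for the sticky channel, or those for random-bit insertions at moderate $\alpha$.

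**Borrowed ideas.** Markov inputs for synchronization channels follow [9]. Counting alternative alignments follows [10, 11]. Lemma 4 combines the standard dual capacity bound [12], used for synchronization channels in [5], with revealing block boundaries as in [1, 13]. Step 1 of Section 4 is a discrete analogue of Duncan's relation between information and causal estimation error [14].

## 2. Preliminaries

Constants $K,K_0,K_1,\dots$ and those implicit in $O(\cdot)$ depend only on $W$. The value of $K$ may change from line to line.

For the geometric process, extend the input to an infinite sequence $x_0,x_1,\dots$ and let the channel run forever. Define the *pointer* and the *waiting symbol* by

$$\tau_t=S_1+\dots+S_{t-1},\qquad Z_t=x_{\tau_t}.$$

Since $S_t$ is independent of the past,

$$\text{given the input, }S^{t-1}\text{ and }Y^{t-1},\text{ the output }Y_t\text{ has law }V_{Z_t}. \tag{2}$$

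By Taylor's theorem, $a\log(a/b)-a+b=(a-b)^2/(2\xi)$ for some $\xi$ between $a$ and $b$. Hence the binary divergence satisfies

$$d(a\|b)\ge\frac{(a-b)^2}{2\max(a,b)}. \tag{3}$$

For regular $W$ we have $V_\pi=w(1+pv_\pi)$. The same formula gives, uniformly in $\pi,\pi'$ as $p\to0$,

$$D(V_\pi\|V_{\pi'})=(1+O(p))\,\tfrac12p^2\|v_\pi-v_{\pi'}\|^2. \tag{4}$$

Consequently,

$$I(P,V^\lambda)=(1+O(p))\lambda^2p^2\kappa(P),\qquad C_V=\kappa p^2+O(p^3),\qquad \eta\le Kp^2. \tag{5}$$

The last bound uses $\|v_\pi-v_P\|\le K\|\pi-P\|_1$ and Pinsker's inequality.

We use Dobrushin's coding theorem [2], in the form recorded for this model in [1, Section II]:

$$C(\alpha)=\lim_{k\to\infty}\frac1k\max_{P_{X^k}}I(X^k;Y^N).$$

It implies that for every infinite random input $X$ and every positive integer $B$,

$$C(\alpha)\ge\alpha\liminf_{n\to\infty,\ B\mid n}\frac1nI(X;Y^n). \tag{6}$$

Indeed, take $n\sim(\alpha-\varepsilon)k$. Then $Y^n$ is a prefix of $Y^N$ with probability tending to one, so $H(Y^n|Y^N)=o(k)$ by Fano's inequality. Thus $I(X;Y^n)\le I(X^k;Y^N)+o(k)$. Now let $\varepsilon\to0$.

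**Lemma 4.** *Let $P_x$ be the law of $Y^n$ for the infinite input $x$. For every distribution $Q_n$ on output words of length $n$,*

$$C(\alpha)\le\frac\alpha n\sup_xD(P_x\|Q_n).$$

*Proof.* Take reliable codes of rate $R$ with uniform message $\mathsf M$, and pad the codewords with $\star$. Let $j=\lceil(\alpha+\varepsilon)k/n\rceil$. With probability tending to one, $Y^N$ is determined by $Y^{jn}$ and $\min(N,jn)$. Fano's inequality gives $kR\le I(\mathsf M;Y^{jn})+o(k)$.

Cut $Y^{jn}$ into $j$ blocks of length $n$. Condition on the message, the earlier blocks, and the pointer at the start of a block. That block then has law $P_{x'}$ for a shift $x'$ of the input. By the chain rule and convexity of divergence,

$$I(\mathsf M;Y^{jn})\le\mathbb E\,D(P_{Y^{jn}|\mathsf M}\|Q_n^{\otimes j})\le j\sup_xD(P_x\|Q_n).$$

Let $k\to\infty$ and then $\varepsilon\to0$. ∎

**Lemma 5.** *For each $k$, let $X^k$ be a random codeword, and let $q\ge0$ satisfy $\mathbb E\,q(X^k,y)\le1$ for every fixed output word $y$. Suppose that $\Pr[\log q(X^k,Y^N)\ge kR]\to1$ when $X^k$ is sent. Then all rates below $R$ are achievable.*

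*Proof.* Draw the codewords independently and decode to the unique one with $q\ge e^{kR}$. By Markov's inequality, each incorrect codeword passes this test with probability at most $e^{-kR}$. Apply the union bound. ∎

## 3. Proof of Theorem 2 and of the lower bound in Theorem 1

**Upper bound in (1).** The capacity-achieving output law $Q$ of $V$ satisfies $D(V_z\|Q)\le C_V$ for all $z$ [12]. Apply Lemma 4 with $n=1$.

**Lower bound in (1).** Let $X_0\sim P$. For each $i\ge1$, independently with probability $1/L$, *refresh* the input by drawing $X_i$ anew from $P$. Otherwise set $X_i=X_{i-1}$. Then $Z_t\sim P$ and $Y_t\sim V_P$ for all $t$. Let $B$ divide $n$.

*A coarse description of the pointer.* For $0\le j<n/B$, let $G_j$ be an integer nearest to $(\tau_{jB+1}-pjB)/\delta$. The pointer increment over $B$ slots has variance at most $\delta^2$, so $\mathbb E|G_{j+1}-G_j|\le2$. Comparing with the law proportional to $e^{-|i|}$ on $\mathbb Z$ gives

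$$H(G_{j+1}-G_j)\le2+\log\frac{e+1}{e-1}<3.$$

Since $G_0=0$, the sequence $G=(G_j)$ has entropy at most $3n/B$.

For $jB<t\le(j+1)B$, let $\hat\tau_t$ be a nonnegative integer nearest to $\delta G_j+p(t-1)$. It is a function of $G$, and also a function of $S^{t-1}$. It satisfies

$$\mathbb E|\tau_t-\hat\tau_t|\le\delta/2+\delta+1/2\le2\delta.$$

Put $\hat Z_t=X_{\hat\tau_t}$, which is a function of $(X,G)$. Then

$$I(X;Y^n)\ge I(X,G;Y^n)-H(G)\ge\sum_{t=1}^n\big[I(\hat Z_t;Y_t)-I(Y_t;Y^{t-1})\big]-\frac{3n}B. \tag{7}$$

*The first term.* The probability of no refresh between $\tau_t$ and $\hat\tau_t$ is

$$\lambda_t=\mathbb E(1-1/L)^{|\tau_t-\hat\tau_t|}\ge\lambda.$$

If a refresh occurs, the two symbols are independent. By (2), the channel from $\hat Z_t\sim P$ to $Y_t$ is therefore $V^{\lambda_t}$. Since $V^\lambda$ is a degraded version of it, $I(\hat Z_t;Y_t)\ge I(P,V^\lambda)$.

*The second term.* By (2) and the definition of $\eta$,

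$$I(Y_t;Y^{t-1})\le\eta\, I(Z_t;Y^{t-1}).$$

Let $R_s$ indicate that $S_s=1$ and that the next input symbol is a refresh. The $R_s$ are i.i.d. Bernoulli$(p/L)$, and $Z_t$ is independent of $R^{t-1}$.

Condition on $R^{t-1}$, and let $a$ be its number of trailing zeros. Then $Z_t$ and the last $a$ outputs of $Y^{t-1}$ are jointly independent of the earlier outputs. Given $Z_t$, those $a$ outputs are independent with law $p'W_{Z_t}+(1-p')w$, where $p'=\Pr[S_s=1\mid R_s=0]\le p$. This channel is a degraded version of $V$. Hence

$$I(Z_t;Y^{t-1})\le I(Z_t;Y^{t-1}\mid R^{t-1})\le\mathbb E[a]\,I(P,V)\le\alpha L\,I(P,V).$$

Substituting both estimates into (7) and using (6) proves (1).

**Lower bound in Theorem 1.** Take $P$ with $\kappa(P)=\kappa$, and set $B=\lceil\alpha^{11/5}\rceil$ and $L=\alpha^{4/5}$. Then $\delta\sim\alpha^{3/5}$ and $\lambda=1-O(\alpha^{-1/5})$. By (5), the first term of (1) is $\kappa/\alpha-O(\alpha^{-6/5})$. The other two terms are $O(\alpha^{-6/5})$.

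**The last assertion of Theorem 2.** If $W$ is regular, then $\alpha C_V\to0$ by (5).

Otherwise, some input $a$ produces an output outside the support of $w$ with positive probability. The receiver can map such outputs to $1$, map all others to $0$, and then randomly change ones to zeros. For every small $\theta>0$ this simulates the channel $\star\mapsto0$, $a\mapsto\mathrm{Bernoulli}(\theta)$.

Apply (1) to that channel with $P$ uniform, $B=\lceil\alpha\theta^{-3/2}\rceil$ and $L=4\delta$. Convexity of divergence gives $\eta\le p\theta$ and $I(P,V)\le p\theta$. Inequality (3) gives $I(P,V^{1/2})\ge p\theta/32$. Since $\theta^{-3/2}\le\delta^2\le2\theta^{-3/2}$,

$$C(\alpha)\ge\theta/32-6\theta^{5/4}-3\theta^{3/2}.$$

This is independent of $\alpha$ and positive for small $\theta$. ∎

## 4. The upper bound in Theorem 1

We show that every input loses a constant amount of information, relative to $nC_V$, in a block of $n\asymp\alpha^{11/5}$ slots. If the waiting symbol is hard to track even when the input is known, the loss is immediate. If it is easy to track, we show that it must be nearly constant over long windows. The output is then predictable enough to cause the same loss.

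Delete duplicate rows of $W$, keeping $\star$, so that

$$\Delta=\min_{z\ne z'}\|v_z-v_{z'}\|>0.$$

Let $P^*$ achieve $C_V$. Put $Q=V_{P^*}$, $\bar v=v_{P^*}$ and $u_z=v_z-\bar v$. Recall that $D(V_z\|Q)\le C_V$ for all $z$.

We will choose a constant $\gamma\in(0,1/10]$ and then a constant $A\ge1$, both depending only on $W$. After that, $\alpha$ is taken large. Set

$$\varepsilon=\gamma^2/16,\qquad M=\lceil\alpha^{2/5}\rceil,\qquad m=\lceil A\alpha^{9/5}\rceil,\qquad n=2Mm.$$

Split the slots $n/2<t\le n$ into $M$ consecutive *windows* of length $m$.

Fix a deterministic input $x$. All estimates below are uniform in $x$. Let $\pi_t$ be the conditional law of $Z_t$ given $Y^{t-1}$, and put

$$e_t=\mathbb E\|v_{Z_t}-v_{\pi_t}\|^2,\qquad \mathcal E=p^2\sum_{t\le n}e_t,\qquad U=\frac2n\sum_{n/2<t\le n}\mathbb E\|u_{Z_t}\|^2.$$

### Step 1. Tracking error and low energy both cause a loss

By (2), the law of $Y_t$ given $Y^{t-1}$ is $V_{\pi_t}$. We have the identity

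$$D(V_\pi\|Q)=\sum_z\pi(z)D(V_z\|Q)-I(\pi,V).$$

The chain rule and (5) therefore give, for large $\alpha$,

$$D(P_x\|Q^{\otimes n})\le\sum_{t\le n}\mathbb E\,D(V_{Z_t}\|Q)-\mathcal E/4\le nC_V-\mathcal E/4. \tag{8}$$

If $U<\kappa$, then by (4) and (5) the sum in (8) is at most $nC_V-(\frac14-o(1))\kappa np^2$. Also $np^2\to\infty$. Hence

$$\mathcal E>\varepsilon\ \text{ or }\ U<\kappa\quad\Longrightarrow\quad D(P_x\|Q^{\otimes n})\le nC_V-\varepsilon/4. \tag{9}$$

### Step 2. Small tracking error leaves the pointer unknown

**Lemma 6.** *For sufficiently small $p$ and all $t\le n$,*

$$I(\tau_t;Y^{t-1})\le4\mathcal E+Kp\log(en).$$

*Proof.* Put $F_t=I(\tau_t;Y^{t-1})$, so that $F_1=0$. Define

$$r=\Pr[S_t=1\mid\tau_{t+1},Y^{t-1}],\qquad r_0=\Pr[S_t=1\mid\tau_{t+1}]=\tau_{t+1}/t.$$

The bit $S_t$ is independent of $(\tau_t,Y^{t-1})$, and the pairs $(\tau_t,S_t)$ and $(\tau_{t+1},S_t)$ determine each other. So

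$$F_t=I(\tau_{t+1},S_t;Y^{t-1})=I(\tau_{t+1};Y^{t-1})+\mathbb E\,d(r\|r_0).$$

It follows that

$$F_{t+1}-F_t=I(\tau_{t+1};Y_t\mid Y^{t-1})-\mathbb E\,d(r\|r_0). \tag{10}$$

Let $Z'=x_{\tau_{t+1}-1}$, chosen arbitrarily when $\tau_{t+1}=0$. Given $(\tau_{t+1},Y^{t-1})$, the law of $Y_t$ is $w(1+rv_{Z'})$. Given only $Y^{t-1}$, it is $w(1+pv_{\pi_t})\ge w/2$. Bounding divergence by $\chi^2$-divergence gives

$$I(\tau_{t+1};Y_t\mid Y^{t-1})\le2\,\mathbb E\|rv_{Z'}-pv_{\pi_t}\|^2.$$

The vector on the right differs from $\min(r,p)(v_{Z'}-v_{\pi_t})$ by a vector of norm at most $K|r-p|$. Also $\min(r,p)^2\le pr$. Since $Z'=Z_t$ when $S_t=1$,

$$\mathbb E\big[r\|v_{Z'}-v_{\pi_t}\|^2\big]=\mathbb E\big[S_t\|v_{Z_t}-v_{\pi_t}\|^2\big]=pe_t.$$

Therefore

$$I(\tau_{t+1};Y_t\mid Y^{t-1})\le4p^2e_t+K_1\mathbb E(r-p)^2. \tag{11}$$

We absorb the last term into the negative term of (10). There is $s_0\in(0,1/(4K_1)]$ such that

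$$d(a\|s)\ge2K_1(a-s)^2\qquad\text{for all }a\in[0,1]\text{ and }s\le s_0.$$

For $a\le1/(4K_1)$ this follows from (3). For larger $a$ it follows from $d(a\|s)\ge a\log(1/s)-\log2$, once $s_0$ is small.

If $r_0\le s_0$, we get $K_1(r-p)^2\le d(r\|r_0)+2K_1(r_0-p)^2$. If $r_0>s_0$ and $p\le s_0/2$, then $(r-p)^2\le1\le4(r_0-p)^2/s_0^2$. In both cases,

$$K_1(r-p)^2\le d(r\|r_0)+K(r_0-p)^2.$$

Finally, $\mathbb E(r_0-p)^2\le p/t$. So (10) and (11) give $F_{t+1}-F_t\le4p^2e_t+Kp/t$. Sum over $t$. ∎

### Step 3. Most windows are steady

A binomial law is unimodal. Its total variation distance from its translate by one therefore equals its largest atom. For $\mathrm{Bin}(j,p)$ with $p\le1/2$, that atom is $O((jp)^{-1/2})$. For $j\ge n/4$ it is at most

$$\sigma:=K_0A^{-1/2}\alpha^{-3/5},$$

with $K_0$ an absolute constant. Since $\tau_t\sim\mathrm{Bin}(t-1,p)$, for $t>n/2$ and $s<t$ we obtain

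$$\mathrm{TV}\big(\mathrm{law}(Z_{t+1}),\mathrm{law}(Z_t)\big)\le p\sigma,\qquad \mathrm{TV}\big(\mathrm{law}(Z_t\mid S_s=1),\mathrm{law}(Z_t)\big)\le\sigma. \tag{12}$$

Call a window *steady* if some symbol $z$ has $\Pr[Z_t=z]\ge1-2\gamma$ for every $t$ in the window.

**Lemma 7.** *Suppose $\sqrt A\ge K_0/(2\gamma\Delta^2)$, $\alpha$ is large, and $\mathcal E\le\varepsilon$. Then at most $\gamma M$ windows are not steady.*

*Proof.* Put $b(t)=\max_z\Pr[Z_t=z]$, and call $t$ *ambiguous* if $b(t)\le1-\gamma$.

Since $p\log(en)\to0$, Lemma 6 gives $I(Z_t;Y^{t-1})\le\gamma^2/2$. By Pinsker's inequality, the law of $(Z_t,Y^{t-1})$ is within $\gamma/2$ in total variation of the product of its marginals. At an ambiguous time, every estimator of $Z_t$ from $Y^{t-1}$ therefore errs with probability at least $\gamma/2$.

Apply this to the estimator that picks the $z$ with $v_z$ nearest to $v_{\pi_t}$. When it errs, $\|v_{Z_t}-v_{\pi_t}\|\ge\Delta/2$. So $e_t\ge\gamma\Delta^2/8$ at ambiguous times. Since $\mathcal E\le\gamma^2/16$, there are at most $\gamma\alpha^2/(2\Delta^2)$ ambiguous times.

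Suppose $b(t)\ge1-2\gamma$ throughout a window. By (12) the maximizing symbol cannot change between consecutive slots, so the window is steady. Hence an unsteady window contains a time with $b(t)<1-2\gamma$.

By (12) again, all times in the window within distance $\gamma/(p\sigma)$ of that time are ambiguous. For large $\alpha$ this distance is less than $m$. So the window contains at least $\gamma/(p\sigma)$ ambiguous times. The number of unsteady windows is thus at most

$$\frac{\gamma\alpha^2}{2\Delta^2}\cdot\frac{p\sigma}\gamma=\frac{K_0\alpha^{2/5}}{2\Delta^2\sqrt A}\le\gamma M.\qquad∎$$

### Step 4. Steady windows make the output predictable

For an output symbol $y$, define the vector $\varphi(y)=(\mathbf 1_y-Q)/w\in L^2(w)$. Its norm is at most $K$. Its mean is $0$ under $Q$ and $pu_z$ under $V_z$. For a window $J$, put

$$T_J=\frac1m\Big\|\sum_{t\in J}\varphi(Y_t)\Big\|^2.$$

Under $Q^{\otimes n}$ its mean is $\mu=\sum_yQ(y)\|\varphi(y)\|^2$. We now estimate its first two moments under $P_x$.

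*Second moment.* By (2), the vectors $\varphi(Y_t)-pu_{Z_t}$ are bounded martingale differences. Azuma's inequality in each coordinate shows that their sum over $J$ has fourth moment at most $Km^2$. The remaining drift has norm at most $Kmp\le K\sqrt m$, because $mp^2\le1$ for large $\alpha$. Hence

$$\mathbb E\,T_J^2\le K_2. \tag{13}$$

*First moment.* The diagonal terms satisfy $\mathbb E\|\varphi(Y_t)\|^2=\mu+O(p)$. Given the whole pattern, $\varphi(Y_s)$ has mean $S_sv_{Z_s}-p\bar v$. Thus for $s<t$,

$$\begin{aligned}\mathbb E\langle\varphi(Y_s),\varphi(Y_t)\rangle&=p\,\mathbb E\langle\varphi(Y_s),u_{Z_t}\rangle\\&=p^2\Big(\mathbb E\big[\langle v_{Z_s},u_{Z_t}\rangle\mid S_s=1\big]-\mathbb E\langle\bar v,u_{Z_t}\rangle\Big).\end{aligned} \tag{14}$$

This is always $O(p^2)$.

Suppose $J$ is steady with symbol $z$. The symbol $Z_s$ is independent of $S_s$, and $\sigma\le\gamma$ for large $\alpha$. So (12) gives $\Pr[Z_s=Z_t=z\mid S_s=1]\ge1-5\gamma$. Then (14) equals $p^2(\|u_z\|^2+O(\gamma))$. Also $\mathbb E\|u_{Z_t}\|^2=\|u_z\|^2+O(\gamma)$ for $t\in J$.

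Since $p=o(mp^2)$ and $m\to\infty$, for large $\alpha$ we conclude that

$$\mathbb E\,T_J-\mu\ \ge\ p^2\sum_{t\in J}\mathbb E\|u_{Z_t}\|^2-\begin{cases}K\gamma\,mp^2&\text{if }J\text{ is steady},\\Kmp^2&\text{otherwise}.\end{cases}$$

Under the hypotheses of Lemma 7, summing over the windows gives

$$\sum_J(\mathbb E\,T_J-\mu)\ge Mmp^2\,(U-K_3\gamma). \tag{15}$$

The constants $K_2$ and $K_3$ do not depend on $\gamma$ or $A$. **Fix $\gamma=\min\{1/10,\ \kappa/(2K_3)\}$.**

Put $\theta=\kappa mp^2/(2K_2)$ and define

$$\tilde Q=Q^{\otimes n}\prod_J\frac{1+\theta T_J}{1+\theta\mu}.$$

This is a probability distribution, and it does not depend on $x$.

Suppose $\mathcal E\le\varepsilon$ and $U\ge\kappa$. Use (13), (15) and the inequalities $a-a^2/2\le\log(1+a)\le a$ for $a\ge0$. They give

$$\mathbb E\log\frac{\tilde Q(Y^n)}{Q^{\otimes n}(Y^n)}\ge\frac M2\big(\theta\kappa mp^2-K_2\theta^2\big)=\frac{\kappa^2M(mp^2)^2}{8K_2}\ge\frac{\kappa^2A^2}{8K_2}.$$

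Together with (8), this proves

$$\mathcal E\le\varepsilon\ \text{ and }\ U\ge\kappa\quad\Longrightarrow\quad D(P_x\|\tilde Q)\le nC_V-\frac{\kappa^2A^2}{8K_2}. \tag{16}$$

### Step 5. Conclusion

**Fix $A$** large enough for Lemma 7 and such that

$$\frac{\kappa^2A^2}{8K_2}\ge1-\log(1-e^{-\varepsilon/8}).$$

Let

$$Q_n=e^{-\varepsilon/8}Q^{\otimes n}+(1-e^{-\varepsilon/8})\tilde Q.$$

Every input $x$ is covered by (9) or by (16). Bounding $Q_n$ below by the corresponding component gives

$$D(P_x\|Q_n)\le nC_V-\varepsilon/8\qquad\text{for all }x.$$

Lemma 4 and (5) now yield

$$C(\alpha)\le\frac\kappa\alpha+O(\alpha^{-2})-\frac{\alpha\varepsilon}{8n}.$$

Since $n\sim2A\alpha^{11/5}$, this completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3(a)

Here $r,\beta,\rho,g$ are as in Section 1.3, and $Q=V_P$. Outputs with $Q(y)=0$ never occur and are discarded.

**Comparison with $f$.** Let $S\sim\mathrm{Bernoulli}(p)$. Let $Y\sim W_P$ if $S=1$ and $Y\sim w$ if $S=0$. Then $r(y)=\Pr[S=1\mid Y=y]$ and $H_P=H(S|Y)$.

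Let $S'$ be a conditionally independent copy of $S$ given $Y$. The pair $(S,S')$ is exchangeable, with

$$\Pr[S'=1\mid S=0]=\beta,\qquad \Pr[S'=0\mid S=1]=\rho.$$

So $H(S'|S)=ph(\rho)+(1-p)h(\beta)$.

Split the laws $P_{Y|S'=1}=W_P$ and $P_{Y|S'=0}=w$ according to the value of $S$. These splittings are feasible in the definition of the partial divergence. They give

$$p\,d_\rho(W_P\|w)+(1-p)\,d_\beta(w\|W_P)\le I(S';Y\mid S).$$

Therefore

$$pf\ge H(S'|S)-I(S';Y|S)=H(S'|S,Y)=H_P.$$

This also proves the vanishing claim in Section 1.2. Since $r\le W_P/((\alpha-1)w)$, we have $\alpha H_P\ge-\mathbb E_{W_P}\log r\ge\log(\alpha-1)-D(W_P\|w)$. Hence

$$I(P,W)-f\le\max_xD(W_x\|w)-\log(\alpha-1).$$

**The decoder.** Use i.i.d. $P$ codewords. If $N$ is odd, the receiver appends a sample from $w$, so assume $N$ is even. Group the slots into consecutive pairs. Call a pair *mixed* if it contains exactly one codeword symbol.

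For a pattern $s$, let $\mathrm{mix}(s)$ be its number of mixed pairs, and let $\Pr(y|x,s)$ be the output likelihood. Put

$$\psi(y,y')=r(y)(1-r(y'))+r(y')(1-r(y)).$$

For $\xi\in(0,1]$, define

$$q(x,y)=\frac{\sum_s p^k(1-p)^{N-k}\,\xi^{\mathrm{mix}(s)}\Pr(y|x,s)}{\prod_{j=1}^{N/2}Q(y_{2j-1})Q(y_{2j})\big[1-(1-\xi)\psi(y_{2j-1},y_{2j})\big]},$$

where $s$ ranges over strings of length $N$ with $k$ ones.

Averaging over $x$ replaces each $W_{x_i}$ by $W_P$. If we then extend the sum to all binary strings $s$, with their Bernoulli$(p)$ weights, we obtain exactly the denominator. So $\mathbb E\,q(X^k,y)\le1$.

**The true codeword.** Condition on the true pattern. Let $n_i$ be the number of its pairs containing $i$ codeword symbols. In the numerator, keep only the patterns obtained from the true one by swaps inside mixed pairs.

This restricted sum factors over the pairs. So $\log q$ is bounded below by a sum of independent, uniformly bounded terms, one per pair. The mean of that sum is

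$$\begin{aligned}&k\big(I(P,W)+\mathbb E_{W_P}\log r\big)+(N-k)\,\mathbb E_w\log(1-r)\\&\qquad+n_1(g+\log\xi)+\sum_{i=0}^2n_i\,\mathbb E_i\big[-\log(1-(1-\xi)\psi)\big],\end{aligned} \tag{17}$$

where $\mathbb E_i$ refers to a pair with $i$ codeword symbols. When $N/k\to\alpha$, the first line equals $k(I(P,W)-\alpha H_P+o(1))$. By Chebyshev's inequality, the fluctuations are $o(k)$ in probability.

*Geometric process.* Take $\xi=1$. Since $n_1/k\to1-p$ in probability, Lemma 5 gives the stated bound on $C(\alpha)$.

*Arbitrary process.* Take $\xi=e^{-g}$. The second line of (17) is then at least $(1-e^{-g})\sum_in_i\mathbb E_i\psi$. Direct calculation gives

$$\mathbb E_0\psi=2\beta(1-\beta),\qquad\mathbb E_2\psi=2\rho(1-\rho),\qquad\mathbb E_1\psi=\tfrac12(\mathbb E_0\psi+\mathbb E_2\psi)+(1-\beta-\rho)^2.$$

Since $2n_0+n_1=N-k$ and $2n_2+n_1=k$,

$$\sum_in_i\mathbb E_i\psi\ge(N-k)\beta(1-\beta)+k\rho(1-\rho)=k\big(\rho(2-\beta-\rho)+o(1)\big).$$

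Lemma 5 gives the stated bound on $C_{\rm rob}(\alpha)$.

Finally, if $W_P(y)w(y)>0$ for some $y$, then $g>0$ and $0<\beta,\rho<1$. Both gains are then positive. ∎

## 6. Proof of Theorem 3(b) and (c)

Notation in this section is local. Choose an input $a$ with $W_a\ne w$. Choose a real function $\chi$ on the outputs with $\mathbb E_w\chi=0$ and $\mathbb E_{W_a}\chi=1$. Set

$$B=\lceil K_5\log^3(2\alpha)\rceil,\qquad L=\lceil K_4\alpha B\rceil,\qquad \ell=BL,\qquad \omega=\log(3\alpha\ell)\ge1.$$

We choose $K_4$ large first and then $K_5$. For fixed $K_4$ and $K_5\ge2$ we have $\omega\le K(\log K_5)\log(2\alpha)$. So $B/\omega^3$ can be made as large as we wish, uniformly in $\alpha>1$.

### A test for one block

A *block* consists of $B$ runs of length $L$, chosen by independent fair bits $b_1,\dots,b_B$. Run $i$ is $a^L$ if $b_i=1$, and $\star^L$ otherwise. Let $\Gamma_j$ be the distance between the $j$th and $(j+1)$st ones of $b$.

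Given an output segment $y$, let $\sigma_j$ be the first time at which the running sum of $\chi(y_t)$ is at least $(j-\frac12)L$. Let $J$ be the number of such levels $j\ge1$ that are reached. For $j<J$, put $D_j=\max(1,\sigma_{j+1}-\sigma_j)$.

The pair $(b,y)$ *passes* if $y$ has length at most $3\alpha\ell$, the word $b$ has exactly $J$ ones, and

$$\sum_{j<J}\big(16\cdot\mathbf 1\{\Gamma_j=5\}-\mathbf 1\{\Gamma_j=1\}\big)\log D_j\ \ge\ B/8. \tag{18}$$

**An independent block rarely passes.** Fix $y$. We may assume that its length is at most $3\alpha\ell$ and that $J\le B$. Extend $b$ to an infinite sequence of fair bits. The $\Gamma_j$ are then i.i.d. with $\Pr[\Gamma_j=i]=2^{-i}$.

The terms in (18) are therefore independent with mean zero, and each lies in an interval of length $17\omega$. By Hoeffding's inequality, for large $K_5$ the probability of passing is at most

$$\exp\big(-B/(10^4\omega^2)\big)\le e^{-9\omega}. \tag{19}$$

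**The true block usually passes.** Fix any pattern for a segment of length at most $3\alpha\ell$ that carries exactly one block. Let $t_i$ be the slot of the last symbol of run $i$. Put $t_0=0$ and $d_i=t_i-t_{i-1}$. These numbers do not depend on $b$.

Consider the event that the running sum of $\chi$ always differs by less than $L/2$ from the number of $a$'s sent so far. By Kolmogorov's inequality it fails with probability at most $K\alpha\ell/L^2$. This is at most $1/8$ for large $K_4$.

On this event, $J$ is the number of ones in $b$. Moreover, if the $j$th one is $b_i$, then $t_{i-1}<\sigma_j\le t_i$. The sum in (18) is therefore at least

$$\Xi=16\sum_{i=1}^{B-5}\mathbf 1\{b_i\cdots b_{i+5}=100001\}\log(d_{i+1}+\dots+d_{i+4})-\sum_{i=1}^{B-1}\mathbf 1\{b_ib_{i+1}=11\}\,z_i,$$

where $z_i=\log(d_i+d_{i+1})\in[0,\omega]$. The arithmetic–geometric mean inequality gives

$$\log(d_{i+1}+\dots+d_{i+4})\ge\log2+\tfrac12(z_{i+1}+z_{i+3}).$$

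In the expectation of $\Xi$, both sums carry the coefficient $1/4$. The $z_i$ cancel apart from boundary terms, and we get

$$\mathbb E\,\Xi\ge\tfrac14(B-5)\log2-\omega.$$

Each term of $\Xi$ depends on at most six consecutive bits, so $\operatorname{Var}\Xi\le KB\omega^2$. Since $\frac14\log2>\frac18$, Chebyshev's inequality gives $\Pr[\Xi\ge B/8]\ge7/8$ for large $K_5$. The true block thus passes with probability at least $3/4$.

### Concatenation

Let the codeword consist of $\nu=\lfloor k/\ell\rfloor$ independent blocks, padded with $\star$. Let $q(x,y)$ be the average, over all $\binom{N-1}{\nu-1}$ ways to cut $y$ into $\nu$ nonempty segments, of

$$\prod_{i=1}^\nu\tfrac12\big(1+e^{9\omega}\,\mathbf 1\{\text{block }i\text{ passes with segment }i\}\big).$$

By (19), $\mathbb E\,q(X^k,y)\le1$.

For the true codeword, cut after the last symbol of each block except the final one. With probability tending to one, $N\le\frac32\alpha\ell\nu$. In that case at least half of the segments have length at most $3\alpha\ell$.

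Given the pattern, these segments pass independently, each with probability at least $3/4$. So at least $\nu/3$ segments pass, with probability tending to one. Also $\binom{N-1}{\nu-1}\le(\frac32e\alpha\ell)^\nu$. With probability tending to one, therefore,

$$\log q\ge\nu\big(3\omega-\log2-\log(\tfrac32e\alpha\ell)\big)=\nu(2\omega-1)\ge\nu\omega.$$

Lemma 5 gives $C_{\rm rob}(\alpha)\ge\omega/\ell$. Since $\omega\ge\log(2\alpha)$ and $\ell\le K\alpha\log^6(2\alpha)$, part (b) follows.

### Proof of (c)

If $R_{\rm KL}(\alpha)=0$, apply (b). Otherwise let $P$ maximize the continuous function $I(P,W)-\alpha H_P$. By (a), the maximum is at least $R_{\rm KL}(\alpha)$. For regular $W$ the supports of $W_P$ and $w$ intersect, so the additional term in (a) is strictly positive. ∎
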